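\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{P}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\DeclareMathOperator{\sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}

\title{Splitting suspended $4$-manifolds by maps to lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li's homotopy decomposition of the double suspension of a closed, smooth, connected, orientable $4$-manifold $M$ with arbitrary torsion in homology. It rests on the fact that every class in $H^1(M;\Z/k)$ comes from a three-dimensional lens space, and it needs no secondary operations. Only three of Li's five cases occur, and one of them requires the added hypothesis that the intersection form is even. We also determine exactly when the decomposition desuspends to $\Sigma M$.
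\end{abstract}

\maketitle

\section{Introduction}

After one or two suspensions, a manifold often splits into complexes with very few cells. So and Theriault \cite{ST} obtained such a splitting for orientable $4$-manifolds without $2$-torsion in homology, and applied it to gauge groups and current groups. Analogues in dimensions five and six can be found in \cite{CS,Huang6,LZ}. In dimension four, Li \cite{Li} admitted $2$-torsion at the price of a second suspension.

Li's proof builds $\Sigma^2M$ from a homology decomposition. It locates the top attaching map in the homotopy groups of a wedge of Moore spaces, detects its components by primary and secondary operations, and reduces them by self-equivalences of the wedge. In this paper we work in the opposite direction. We construct one map \emph{from} $\Sigma^2M$ to each expected summand, and add these maps. The only summands that offer resistance are those belonging to the torsion of $H_1(M)$, and a map to a lens space takes care of them. Beyond the Hurewicz and Whitehead theorems, the only homotopy group we need is $\pi_{n+1}(S^n)$.

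We first fix notation. Homology is integral unless coefficients are shown, and $\bar x$ is the mod $2$ reduction of a cohomology class $x$ with cyclic coefficients; it is $0$ if the coefficient group has odd order. We write $\eta$ for the Hopf map and its suspensions, and $i$ for the inclusion of a bottom cell. Put
\[
P^{n+1}(k)=S^n\cup_k e^{n+1},\quad
C^{n+2}_\eta=S^n\cup_\eta e^{n+2},\quad
C^{n+2}_r=P^{n+1}(2^r)\cup_{i\eta}e^{n+2}.
\]
If a finite abelian group $T$ is a sum of cyclic groups $\Z/k$ of prime power order, $P^{n+1}(T)$ is the wedge of the corresponding spaces $P^{n+1}(k)$. A wedge of $m$ copies of $X$ is written $\bigvee_m X$.

Throughout, $M$ is a closed, smooth, connected, orientable $4$-manifold. We give it a finite CW structure with a single $4$-cell. Its homology has the following form, with $T$ finite.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$q$&$0,4$&$1$&$2$&$3$\\
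\midrule
$H_q(M)$&$\Z$&$\Z^m\oplus T$&$\Z^d\oplus T$&$\Z^m$\\
\bottomrule
\end{tabular}
\end{center}
Call $u\in H^2(M;\Z/2)$ \emph{essential} if $u^2\neq0$. By Wu's formula, $M$ is spin if and only if it has no essential class. We call $M$ \emph{odd} if some essential class lifts to $H^2(M;\Z)$, that is, if the intersection form is odd. Otherwise $M$ is \emph{even}.

\begin{theorem}\label{thm:S2M}
Let $M$ be as above.
\begin{enumerate}[\rm(1)]
\item If $M$ is spin, then
\[\Sigma^2M\simeq \bigvee_m(S^3\vee S^5)\vee\bigvee_d S^4\vee P^4(T)\vee P^5(T)\vee S^6.\]
\item If $M$ is odd, then
\[\Sigma^2M\simeq \bigvee_m(S^3\vee S^5)\vee\bigvee_{d-1} S^4\vee P^4(T)\vee P^5(T)\vee C^6_\eta.\]
\item If $M$ is even and non-spin, there is a largest $r$ such that some essential class lifts to $H^2(M;\Z/2^r)$. Then $T\cong T'\oplus\Z/2^r$ for some $T'$, and
\[\Sigma^2M\simeq \bigvee_m(S^3\vee S^5)\vee\bigvee_d S^4\vee P^4(T)\vee P^5(T')\vee C^6_r.\]
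\end{enumerate}
\end{theorem}

Li states the hypotheses in terms of the higher Bocksteins $\beta_s$ and a stable secondary operation $\Theta$ of degree $3$ which detects $\eta^2$. The following corollary provides the translation.

\begin{corollary}\label{cor:Li}
Let $M$ be as above.
\begin{enumerate}[\rm(1)]
\item $\Theta$ is trivial on $H^1(M;\Z/2)$.
\item No essential class lies in the image of a Bockstein $\beta_s$.
\item $M$ is odd if and only if some essential class is killed by every $\beta_s$. If $M$ is even and non-spin, then $r$ is the largest $s$ such that $\beta_su$ is defined and non-zero for some essential $u$.
\end{enumerate}
\end{corollary}

We compare this with \cite[Theorem 1.1]{Li}, quoting statements and numbers from the arXiv version. The classes written $u+v$ there are our essential classes, and we list the cyclic $2$-primary summands of $T$ by increasing order. Li's case 1(a) is Theorem \ref{thm:S2M}(1). Cases 1(b) and 2(c) are empty by parts (1) and (2) of the corollary. So is the non-spin case with $\Theta\ne0$, which is left aside there. In case 2(a) all essential classes are killed by all Bocksteins, so Theorem \ref{thm:S2M}(2) applies.

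In case 2(b) some essential class has a non-zero Bockstein, and the conclusion is the wedge in Theorem \ref{thm:S2M}(3). This is correct precisely when $M$ is even. As printed, the hypothesis also admits odd manifolds, for which the conclusion fails and Theorem \ref{thm:S2M}(2) applies instead; see Example \ref{ex:odd}. With this necessary correction, we obtain all of Li's theorem.

The same method settles the question of desuspension. Let $W_2$ be the wedge which Theorem \ref{thm:S2M} assigns to $M$, and let $W_1$ be obtained from it by lowering every superscript by one. For $k=2^s$, let $\delta\colon H^q(-;\Z/k)\to H^{q+1}(-;\Z/2)$ be the Bockstein of
\[0\to\Z/2\xrightarrow{\ j\ }\Z/2k\to\Z/k\to0.\]
The \emph{Postnikov square} of $x\in H^1(M;\Z/k)$ is $\p_0(x)=j_*(\bar x\cdot\delta x)\in H^3(M;\Z/2k)$. It vanishes exactly when $\bar x\cdot\delta x$ lies in the image of $\delta$.

\begin{theorem}\label{thm:SM}
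There is a homotopy equivalence $\Sigma M\simeq W_1$ if and only if both of the following conditions hold.
\begin{enumerate}[\rm(a)]
\item $\p_0$ is trivial on $H^1(M;\Z/2^s)$ whenever $\Z/2^s$ is a direct summand of $T$.
\item If $M$ is even and non-spin, then $\bar y^2=0$ whenever $x\in H^1(M;\Z/2^r)$ and $y\in H^2(M;\Z/2^r)$ satisfy $\delta y=\bar x\cdot\delta x$.
\end{enumerate}
\end{theorem}

If $T$ has odd order, both conditions are empty and we recover \cite[Theorem 1.1]{ST}. In \cite[Theorem 1.2]{Li} it is asserted that (a) alone suffices. Theorem \ref{thm:SM} confirms this for spin and for odd manifolds, but Example \ref{ex:desusp} shows that (b) cannot be dropped.

Apart from \cite{Li}, the closest earlier work is that of Basu, Kasilingam and Sarkar \cite[Section 3.1]{BKS}, who study the \emph{stable} type of $M$ through its top attaching map. They already observe that $\Theta$ vanishes (see also \cite[Lemma 4.3]{LZ} for spin manifolds). They also exclude the complexes of Li's case 2(c), on the ground that torsion classes have square zero. We use that same fact in Lemma \ref{lem:lens}. Their non-spin formula has a $\CP^2$ summand, so it can hold only for odd $M$.

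The division of $4$-manifolds into our three types is familiar from cohomotopy \cite{KMT,Taylor}. Splitting a suspension by adding maps which realize cohomology classes is an old device, used for instance by Huang \cite[Section 2]{HuangLoc} at large primes. Lemma \ref{lem:Moore} is a version of Steenrod's extension theorem \cite{Steenrod}, and Lemma \ref{lem:lens} is a standard Euler class argument. Our contribution is to combine them so that the prime $2$ needs no further analysis.

Section \ref{sec:lemmas} contains these two lemmas, and Section \ref{sec:method} assembles the maps they provide. Theorem \ref{thm:S2M} and Corollary \ref{cor:Li} follow in Section \ref{sec:S2M}. Section \ref{sec:SM} is needed only for Theorem \ref{thm:SM}.

\section{Some technical lemmas}\label{sec:lemmas}

In this section we realize cohomology classes by maps to small complexes. We denote the cohomology suspension by $\sigma$.

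\subsection{Maps to Moore spaces}
For a cyclic group $A$, let $M_n(A)$ be $S^n$ if $A=\Z$, and $P^{n+1}(k)$ if $A=\Z/k$. If $A$ has even or infinite order, put
\[C^{n+2}(A)=M_n(A)\cup_{i\eta}e^{n+2}.\]
Each of these spaces has a fundamental class $\iota\in H^n(-;A)=\Hom(A,A)$, given by the identity. A map $g$ into one of them \emph{induces} the class $g^*\iota$.

Let $n\geq3$. Then $\pi_{n+1}(S^n)\cong\Z/2$ is generated by $\eta$, which is detected by $\sq^2$. Hence $\sq^2\bar\iota\neq0$ in $C^{n+2}(A)$. The boundary map $\Z\cong\pi_{n+1}(P^{n+1}(k),S^n)\to\pi_n(S^n)$ is injective, so
\begin{equation}\label{eq:pi}
\pi_{n+1}(M_n(A))=\{0,i\eta\}.
\end{equation}
If $A=\Z/k$, then $k\cdot i\eta=0$; in particular $i\eta=0$ when $k$ is odd.

\begin{lemma}\label{lem:Moore}
Let $n\ge3$, let $Z$ be a CW-complex, and let $x\in H^n(Z;A)$.
\begin{enumerate}[\rm(1)]
\item If $\dim Z\le n+1$, then $x$ is induced by a map $Z\to M_n(A)$.
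\item Suppose that $Z=Z_0\cup_\varphi e^{n+2}$, with $\dim Z_0\le n+1$ and $H_{n+2}(Z)\cong\Z$. If $\sq^2\bar x=0$, then $x$ is induced by a map $Z\to M_n(A)$. Otherwise $x$ is induced by a map $Z\to C^{n+2}(A)$ which is an isomorphism on $H_{n+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One obtains $K(A,n)$ from $M_n(A)$ by attaching cells of dimension at least $n+2$. Apply cellular approximation.

(2) By (1), some $g\colon Z_0\to M_n(A)$ induces $x|_{Z_0}$. Restriction to $Z_0$ is injective on $H^n$, so any extension of $g$ over $Z$ induces $x$. By \eqref{eq:pi} there are two possibilities. If $g\varphi=0$, then $g$ extends to $Z\to M_n(A)$, and therefore $\sq^2\bar x=0$. If $g\varphi=i\eta\ne0$, then $g$ extends to a map $Z\to C^{n+2}(A)$ of degree one on the top cell. Both top cells are cycles, so this map is an isomorphism on $H_{n+2}$ and on $H^{n+2}(-;\Z/2)$. Therefore $\sq^2\bar x\ne0$.
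\end{proof}

\subsection{Maps to lens spaces}
Let $\Z/k$ act on $\mathbb C$ and on $S^3\subset\mathbb C^2$ as multiplication by the $k$-th roots of unity. Let
\[L=S^3/(\Z/k)=P^2(k)\cup e^3\]
be the lens space, and let $\ell\in H^1(L;\Z/k)$ classify the covering $S^3\to L$.

\begin{lemma}\label{lem:lens}
For every $x\in H^1(M;\Z/k)$ there is a map $f\colon M\to L$ with $f^*\ell=x$.
\end{lemma}

\begin{proof}
Let $\widetilde M\to M$ be the principal $\Z/k$-covering classified by $x$, and let $\lambda=\widetilde M\times_{\Z/k}\mathbb C$. The line bundle $\lambda^{\otimes k}$ is trivial, so $k\,c_1(\lambda)=0$. Thus the Euler class $c_1(\lambda)^2$ of $\lambda\oplus\lambda$ is a torsion element of $H^4(M;\Z)\cong\Z$, and so it is zero.

For an oriented real bundle of rank $4$ over a $4$-complex, the Euler class is the only obstruction to a section of the sphere bundle \cite[\S12]{MS}. In our case such a section is an equivariant map $\widetilde M\to S^3$. The map of quotients $f\colon M\to L$ pulls the covering $S^3\to L$ back to $\widetilde M\to M$.
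\end{proof}

\section{The splitting method}\label{sec:method}

The following proposition reduces both theorems to a statement about $H^1$.

\begin{proposition}\label{prop:split}
Let $t\in\{1,2\}$. Suppose that, for each direct summand $\Z/k$ of $T$ of prime power order and each $x\in H^1(M;\Z/k)$, the class $\sigma^tx$ is induced by a map $\Sigma^tM\to P^{t+2}(k)$. Then $\Sigma^tM\simeq W_t$.
\end{proposition}

\begin{proof}
\emph{The classes.} For $q=1,2,3$, write $H_q(M)$ as a sum of cyclic groups $A_{q,j}$ of infinite or prime power order. By the universal coefficient theorem there are classes $x_{q,j}\in H^q(M;A_{q,j})$ such that
\begin{equation}\label{eq:eval}
H_q(M)\to\bigoplus_jA_{q,j},\qquad a\mapsto(\langle x_{q,j},a\rangle)_j,
\end{equation}
is an isomorphism.

We may assume that at most one $\bar x_{2,j}$ is essential. Indeed, among the essential ones let $\bar x_{2,1}$ be one whose group $A_{2,1}$ has the largest order, possibly infinite. For each other essential $\bar x_{2,j}$ there is then a reduction map $\rho\colon A_{2,1}\to A_{2,j}$. Replace $x_{2,j}$ by $x_{2,j}-\rho_*x_{2,1}$. This composes \eqref{eq:eval} with a unipotent automorphism, and the new class has mod $2$ square $\bar x_{2,j}^2+\bar x_{2,1}^2=0$ in $H^4(M;\Z/2)\cong\Z/2$.

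\emph{The maps.} With one possible exception, each $\sigma^tx_{q,j}$ is induced by a map $\Sigma^tM\to M_{q+t}(A_{q,j})$:
\begin{itemize}
\item For $q=1$ and finite $A_{1,j}$, this is the hypothesis. For $A_{1,j}=\Z$, suspend a map $M\to S^1=K(\Z,1)$.
\item For $q=2$, use Lemma \ref{lem:Moore}(2), noting that $\sq^2\sigma^t\bar x_{2,j}=\sigma^t(\bar x_{2,j}^2)$.
\item For $q=3$, use Lemma \ref{lem:Moore}(1).
\end{itemize}
The exception is $x_{2,1}$, when $\bar x_{2,1}$ is essential. In that case Lemma \ref{lem:Moore}(2) gives a map to $C=C^{t+4}(A_{2,1})$ which induces $\sigma^tx_{2,1}$ and is an isomorphism on $H_{t+4}$. If there is no exception, we add to our list the pinch map $\Sigma^tM\to S^{t+4}$.

Use the comultiplication of $\Sigma^tM$ to add all these maps, obtaining a map to the wedge $W$ of their targets. On $H_{q+t}$ it is \eqref{eq:eval} for $q=1,2,3$, and it is an isomorphism on $H_{t+4}$. Both spaces are simply connected, so $\Sigma^tM\simeq W$ by Whitehead's theorem.

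\emph{The three cases.} If there is no exception, then $\sq^2$ vanishes on $W$. So $M$ is spin and $W=W_t$. Otherwise $\sq^2$ is non-zero only on the summand $C$, so that
\begin{equation}\label{eq:ess}
u\in H^2(M;\Z/2)\text{ is essential}\iff \sigma^tu|_C\neq0.
\end{equation}
Now $H^{t+2}(C;G)=\Hom(A_{2,1},G)$. Hence, for $G=\Z$ or $\Z/2^s$, some essential class lifts to $H^2(M;G)$ if and only if $G$ is a quotient of $A_{2,1}$. Thus either $A_{2,1}=\Z$ and $M$ is odd, or $A_{2,1}$ is finite and $M$ is even and non-spin. In the latter case the integer $r$ of Theorem \ref{thm:S2M}(3) exists, and $A_{2,1}=\Z/2^r$. In both cases $W=W_t$.
\end{proof}

\section{Proofs of Theorem \ref{thm:S2M} and Corollary \ref{cor:Li}}\label{sec:S2M}

\begin{proof}[Proof of Theorem \ref{thm:S2M}]
We have $\sq^2\bar\ell=0$, because $\ell$ has degree one. So Lemma \ref{lem:Moore}(2), with $Z=\Sigma^2L$ and $n=3$, gives a map $\Sigma^2L\to P^4(k)$ inducing $\sigma^2\ell$. Given $x\in H^1(M;\Z/k)$, take $f$ as in Lemma \ref{lem:lens}. The composite
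\[\Sigma^2M\xrightarrow{\ \Sigma^2f\ }\Sigma^2L\longrightarrow P^4(k)\]
induces $\sigma^2x$. Apply Proposition \ref{prop:split} with $t=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Li}]
(1) By Theorem \ref{thm:S2M}, every class in $H^3(\Sigma^2M;\Z/2)$ is pulled back from the $4$-dimensional complex $\bigvee_mS^3\vee P^4(T)$. There $\Theta$ is defined and zero for dimensional reasons. Now use naturality and stability.

(2) A class in the image of $\beta_s$ is the reduction of an integral torsion class, whose square is zero in $H^4(M;\Z)\cong\Z$.

(3) A mod $2$ class lifts to $\Z/2^s$ if and only if it is killed by $\beta_1,\dots,\beta_{s-1}$. It lifts to $\Z$ if and only if it is killed by every $\beta_s$. So the statement rephrases the definitions of ``odd'' and of $r$.
\end{proof}

\begin{example}\label{ex:odd}
Let $M=\CP^2\#(S^1\times\RP^3)$. Let $u$ generate $H^2(\CP^2;\Z/2)$, and let $v$ be the product of the degree one generators of $S^1$ and $\RP^3$. Then $u+v$ is essential and $\beta_1(u+v)=\sq^1v\neq0$. Together with Corollary \ref{cor:Li}, this shows that $M$ satisfies the printed hypothesis of case 2(b) in \cite[Theorem 1.1]{Li}. However, $\sq^2$ vanishes on all reductions of integral classes of degree $4$ in the wedge of Theorem \ref{thm:S2M}(3). That wedge is therefore not the double suspension of $M$, or of any other odd manifold.
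\end{example}

\section{Proof of Theorem \ref{thm:SM}}\label{sec:SM}

Let $k$ be a prime power. Write $P=P^3(k)$ and $Y=\Sigma L=P\cup_\alpha e^4$, and let $e\in H^4(Y;\Z)$ be the class of the $4$-cell. If $k$ is even, Poincar\'e duality in $L$ gives $\bar e=\sigma(\bar\ell\cdot\delta\ell)$. So a map $f$ as in Lemma \ref{lem:lens} satisfies
\begin{equation}\label{eq:e}
(\Sigma f)^*\bar e=\sigma(\bar x\cdot\delta x).
\end{equation}

\subsection{The suspended lens space}
We use two classical results.
\begin{enumerate}[(A)]
\item (Whitehead \cite{W50,W51}; see also \cite[Chapter I]{Baues}.) The group $\pi_3(P)$ is generated by $i\eta$, which has order $k$ for odd $k$ and $2k$ for even $k$. In $P\cup_{a\,i\eta}e^4$, the Pontryagin square $\p_1(\iota)\in H^4(-;\pi_3(P))$ is $\pm a$ times the class of the $4$-cell. For odd $k$, $\p_1$ is the cup square. For even $k$, $\p_1\sigma=\sigma\p_0$.
\item (Blakers--Massey \cite{BM}, James \cite{James}.) Let $\chi$ be the characteristic map of the $4$-cell of $Y$. Then $\pi_5(Y,P)$ is generated by $\chi_*\pi_5(D^4,S^3)$ and the relative Whitehead product $[\chi,i]$. Hence the kernel of $\pi_4(P)\to\pi_4(Y)$ is generated by $\alpha\eta$ and $[\alpha,i]$.
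\end{enumerate}

\begin{lemma}\label{lem:Y}
If $k$ is odd, then $\alpha=0$. If $k=2^s$, the following hold.
\begin{enumerate}[\rm(1)]
\item $\alpha=k\,i\eta$, and $\pi_4(P)\to\pi_4(Y)$ is injective.
\item Every map $h\colon C^5_s\to Y$ satisfies $h^*\bar e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cup squares vanish in the suspension $Y$, so (A) gives $\alpha=0$ for odd $k$.

(1) We have $\p_1(\sigma\ell)=\sigma\p_0(\ell)=j_*\bar e$, which is $k$ times the class of the $4$-cell. So $\alpha=k\,i\eta$ by (A). It follows that $\alpha\eta$ and $[\alpha,i]$ lie in $k\cdot i_*\pi_4(S^2)$. This group is zero because $\pi_4(S^2)\cong\Z/2$, and (B) gives the injectivity.

(2) Since $k$ annihilates the second stable stem $\Z/2$, which is generated by $\eta^2$, the element $i\eta^2\in\pi_4(P)$ is stably non-zero. By (1) it has order two in $\pi_4(Y)$.

Take $h$ cellular. Let $h|_{S^3}=a\,i\eta\in\pi_3(P)$, and let $b$ be the degree of $h$ on the $4$-cell. The $5$-cell of $C^5_s$ forces $a\,i\eta^2=0$ in $\pi_4(Y)$, so $a$ is even. The $4$-cell forces $b\alpha=ka\,i\eta$ in $\pi_3(P)\cong\Z/2k$, so $b\equiv a\pmod 2$. Hence $b$ is even.
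\end{proof}

\subsection{Desuspension}

\begin{lemma}\label{lem:realize}
Let $k=2^s$ and $x\in H^1(M;\Z/k)$. Suppose that some $y\in H^2(M;\Z/k)$ satisfies $\delta y=\bar x\cdot\delta x$ and $\bar y^2=0$. Then $\sigma x$ is induced by a map $\Sigma M\to P$.
\end{lemma}

\begin{proof}
We correct $\Sigma f\colon\Sigma M\to Y$ until it can be pushed off the $4$-cell. Since $\alpha=i\eta\circ k$, the map $i\eta$ extends to a map $\mu\colon P^4(k)\to Y$ of degree one on the $4$-cell; thus $\mu^*\bar e=\delta\iota$. Since $2\alpha=0$, there is a map $\nu\colon S^4\to Y$ of degree two on the $4$-cell.

By Lemma \ref{lem:Moore}(2), some $g\colon\Sigma M\to P^4(k)$ induces $\sigma y$. By \eqref{eq:e} we have $(\mu g)^*\bar e=\sigma\delta y=(\Sigma f)^*\bar e$. Hence
\[(\Sigma f)^*e-(\mu g)^*e=2c\quad\text{for some }c\in H^4(\Sigma M;\Z).\]
By Lemma \ref{lem:Moore}(1), some $g'\colon\Sigma M\to S^4$ induces $c$. In the group $[\Sigma M,Y]$, put
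\[h=\Sigma f-\mu g-\nu g'.\]
Then $h^*e=0$. Also $h^*\sigma\ell=\sigma x$, because $P^4(k)$ and $S^4$ are $2$-connected.

Write $\Sigma M=Z_0\cup_\varphi e^5$, where $Z_0$ is the $4$-skeleton. The pair $(Y,P)$ is $3$-connected with $\pi_4(Y,P)\cong\Z$. So the only obstruction to deforming $h|_{Z_0}$ into $P$ is the restriction of $h^*e$, which is zero. Let $g_0\colon Z_0\to P$ be the resulting map. Then $g_0\varphi$ vanishes in $\pi_4(Y)$, and hence in $\pi_4(P)$ by Lemma \ref{lem:Y}(1). Thus $g_0$ extends over $\Sigma M$, and the extension induces $\sigma x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SM}]
Assume (a) and (b). We check the hypothesis of Proposition \ref{prop:split} for $t=1$. Let $\Z/k$ be a direct summand of $T$ of prime power order, and let $x\in H^1(M;\Z/k)$. If $k$ is odd, compose $\Sigma f$ with the projection $Y\simeq P\vee S^4\to P$.

Let $k=2^s$. By (a) there is a class $y$ with $\delta y=\bar x\cdot\delta x$. Suppose that $\bar y^2\neq0$. Then $M$ is either odd, or even and non-spin with $r\ge s$, and (b) excludes $r=s$. So some essential class lifts to $y'\in H^2(M;\Z/2k)$. Subtracting the mod $k$ reduction of $y'$ from $y$ leaves $\delta y$ unchanged and makes $\bar y^2=0$. Now Lemma \ref{lem:realize} applies.

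Conversely, suppose that $\Sigma M\simeq W_1$. Every class in $H^2(\Sigma M;\Z/2^s)$ is pulled back from the $3$-dimensional complex $\bigvee_mS^2\vee P^3(T)$, so its Pontryagin square is zero. As $\p_1\sigma=\sigma\p_0$, this proves (a).

Let $M$ be even and non-spin, let $x$ and $y$ be as in (b), and let $C=C^5_r\subset W_1$. By \eqref{eq:e} and Lemma \ref{lem:Y}(2),
\[\delta(\sigma y|_C)=(\Sigma f|_C)^*\bar e=0.\]
So $\sigma y|_C$ lifts to $H^3(C;\Z/2^{r+1})=\Hom(\Z/2^r,\Z/2^{r+1})$, and therefore $\sigma\bar y|_C=0$. Since $\sq^2$ vanishes on the other summands of $W_1$, it follows as in \eqref{eq:ess} that $\bar y^2=0$.
\end{proof}

\begin{example}\label{ex:desusp}
We construct a manifold which satisfies (a) but not (b). Cohomology has coefficients in $\Z/2$ unless others are shown.

Let $N=S^1\times\RP^3$, and let $z,x\in H^1(N)$ be the generators of the first and second factor. Let $\gamma\subset N$ be an embedded circle representing twice the generator of $\pi_1(S^1)$, and let $N_0$ be the complement of an open tubular neighbourhood of $\gamma$. Since $\pi_1(N_0)\cong\pi_1(N)$, every spin structure on $N_0$ comes from $N$. All of them agree on $\partial N_0\cong S^1\times S^2$, because $H^1(N)$ vanishes on $\gamma$. The two framings of $\gamma$ differ by a twist which exchanges the two spin structures of $S^1\times S^2$, and only one of these structures extends over $D^2\times S^2$. So one framing yields a non-spin manifold
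\[M=N_0\cup(D^2\times S^2).\]
It has $\pi_1(M)\cong(\Z/2)^2$ and Euler characteristic $2$. Thus $m=d=0$ and $T=(\Z/2)^2$, and $M$ is even with $r=1$.

The classes $x$ and $z$ extend over the trace of the surgery. They therefore define classes on $M$, and $x^3z\neq0$ on $M$ as it is on $N$. Both $w_2(M)$ and $z^2$ vanish on $N_0$, so both come from $H^2(M,N_0)\cong\Z/2$. Both are non-zero; for $z^2=\sq^1z$ this holds because $z$ does not lift to a homomorphism $(\Z/2)^2\to\Z/4$. Hence $w_2(M)=\sq^1z$.

The group $H^3(M;\Z)\cong T$ is annihilated by $2$, and $H^4(M;\Z)$ is torsion-free. So $\delta=\sq^1\colon H^2(M)\to H^3(M)$ is onto, and (a) holds. Choose $y$ with $\sq^1y=x^3=x\cdot\delta x$. Since $M$ is orientable, $\sq^1(zy)=0$, and Wu's formula gives
\[y^2=w_2(M)\,y=(\sq^1z)\,y=z\sq^1y=zx^3\neq0.\]
So (b) fails, and $\Sigma M\not\simeq P^3(2)\vee P^3(2)\vee P^4(2)\vee C^5_1$, although these two spaces become homotopy equivalent after one more suspension.
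\end{example}

\end{document}
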